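# On a short proof of stepdown control of the false discovery proportion

Claude

*Autonomous unpublished manuscript*

**Abstract:** Suppose that $s$ null hypotheses are tested by means of $p$-values whose joint distribution is unknown. Romano and Shaikh (2006) showed that a stepdown procedure with any nondecreasing critical values, once rescaled by an explicit factor, keeps the false discovery proportion ($FDP$) at or below $\gamma$ with probability at least $1-\alpha$. We give a short proof of this theorem, with the same factor and no dependence assumptions. Each true hypothesis receives a score that depends only on its own $p$-value. Counting false rejections up to a fixed cap shows that the total score is at least one whenever $FDP>\gamma$, and Markov's inequality finishes the proof.

## 1. Introduction

Suppose that null hypotheses $H_1,\ldots,H_s$ are to be tested together, and that a $p$-value is given for each. When $s$ is large, one may be willing to reject a few true hypotheses, as long as they make up a small fraction of all rejections. This fraction is the *false discovery proportion* ($FDP$). For given $\gamma,\alpha\in(0,1)$, a procedure controls the $FDP$ if

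$$P\{FDP>\gamma\}\le\alpha. \tag{1.1}$$

Lehmann and Romano [7] gave a stepdown procedure that satisfies (1.1) under arbitrary dependence. Romano and Shaikh [8, Theorem 3.4] showed that its critical values can be enlarged, typically by about one half. They also showed how to rescale any nondecreasing sequence of constants so that (1.1) holds [8, Theorem 3.5]. Their proof locates the first step at which the running $FDP$ exceeds $\gamma$. It bounds the number of false rejections at that step by a constant $N$, and decomposes the error event according to this number. It then invokes a separate inequality for ordered $p$-values [7, Lemma 3.1], which extends one of Hommel [6]. Döhler [4] restates the result in terms of matrices and relies on the same proof.

The simplest earlier proof that we know is that of Guo, He and Sarkar [5, Lemma 3.1 and Theorem 3.5], who treat a more general error rate. They classify outcomes by $\lfloor\gamma T/(1-\gamma)\rfloor+1$, where $T$ is the number of correct rejections, and define thresholds by inverting this map. A lemma, proved in their appendix, reduces the error event to events about the ordered true $p$-values. A counting inequality and a summation by parts over the random index then give the bound.

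Here we count the false rejections themselves and stop counting at $N$. The capped count lies between $1$ and $N$ on the error event by its definition, so no argument is needed to bound it. The only point to verify is one linear inequality. The proof needs no first crossing, no inversion of a floor function, no decomposition of the error event and no auxiliary lemma.

The capped count is our contribution, and the other ingredients are known. The uncapped count is used in [5, Theorem 3.1] and by Delattre and Roquain [3]. The reason the cap is harmless is essentially the observation in [8] that a sufficiently long run of rejections forces $FDP>\gamma$. The score that we attach to a $p$-value goes back to the arguments of Benjamini and Yekutieli [1] and Blanchard and Roquain [2]. It is a multiple of a calibrator in the sense of Vovk, Wang and Wang [10], and the same kind of sum of scores appears at the end of display (16) in [5].

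Section 2 sets out the procedures and their constants. The general rescaling theorem is proved in Section 3 as Theorem 3.1, and the main theorem of [8] follows as Corollary 3.1. Section 4 concludes with the stepup case.

## 2. A class of rescaled stepdown procedures

Let $P$ be the distribution of the data, let $I=I(P)$ index the true null hypotheses, and put $n=|I|$. The only assumption on the $p$-values $\hat p_1,\ldots,\hat p_s\in[0,1]$ is that

$$P\{\hat p_i\le u\}\le u\qquad\text{for all } i\in I \text{ and } u\in(0,1). \tag{2.1}$$

The inequality then holds for every $u\ge0$.

Order the $p$-values as $\hat p_{(1)}\le\cdots\le\hat p_{(s)}$, breaking ties by any fixed rule, and order the hypotheses accordingly. The *stepdown* procedure with constants $c_1\le\cdots\le c_s$ rejects $H_{(1)},\ldots,H_{(R)}$, where $R\in\{0,\ldots,s\}$ is the largest integer such that

$$\hat p_{(r)}\le c_r\qquad\text{for all } 1\le r\le R. \tag{2.2}$$

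We say that $H_{(r)}$ is rejected at step $r$. A *false rejection* is a rejection of a true hypothesis. If $V$ is the number of false rejections, then $FDP=V/\max\{R,1\}$.

The rescaling factor of [8] is built from the following quantities. For each possible value $n\in\{1,\ldots,s\}$, let

$$N=\min\Big\{\lfloor\gamma s\rfloor+1,\ \ n,\ \ \Big\lfloor\gamma\Big(\frac{s-n}{1-\gamma}+1\Big)\Big\rfloor+1\Big\} \tag{2.3}$$

and, for $m\ge1$,

$$k_m=\min\{s,\ \ s-n+m,\ \ \lceil m/\gamma\rceil-1\}. \tag{2.4}$$

Note that $1\le k_1\le k_2\le\cdots\le s$. Given numbers $0=\beta_0\le\beta_1\le\cdots\le\beta_N$, which may also depend on $n$, let

$$S(n)=n\sum_{m=1}^{N}\frac{\beta_m-\beta_{m-1}}{m},\qquad D=\max_{1\le n\le s}S(n). \tag{2.5}$$

Since we divide by $D$, it is understood that $D>0$.

## 3. Control of the $FDP$

We begin with arbitrary constants. The choice $\beta_m=\delta_{k_m}$ in the following statement is exactly Theorem 3.5 of [8].

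**Theorem 3.1 (Romano and Shaikh [8]).** *Assume* (2.1). *Let $0\le\delta_1\le\cdots\le\delta_s$, and suppose that, for each $n$, the numbers $0=\beta_0\le\beta_1\le\cdots\le\beta_N$ satisfy $\beta_m\ge\delta_{k_m}$ for $1\le m\le N$. Then the stepdown procedure with constants $c_i=\alpha\delta_i/D$ satisfies $P\{FDP>\gamma\}\le\alpha$.*

*Proof.* We may assume $n\ge1$, since otherwise $FDP=0$. Put $b_m=\alpha\beta_m/D$. For $u\ge0$, define the score $\varphi(u)$ to be $1/m$, where $m\in\{1,\ldots,N\}$ is the smallest index with $u\le b_m$, and to be $0$ if there is no such index. Let

$$Z=\sum_{i\in I}\varphi(\hat p_i).$$

For $t\ge0$, the set $\{u:\varphi(u)>t\}$ is empty or an interval $[0,b_m]$. By (2.1), a true $p$-value falls in it with probability at most its length. Integrating over $t$ gives

$$E(Z)\le n\int_0^\infty\varphi(u)\,du=n\sum_{m=1}^N\frac{b_m-b_{m-1}}{m}=\frac{\alpha S(n)}{D}\le\alpha. \tag{3.1}$$

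By Markov's inequality, it suffices to show that $FDP>\gamma$ implies $Z\ge1$.

So suppose $V>\gamma R$. Put $m=\min\{V,N\}\ge1$, and let $r$ be the step at which the $m$th false rejection occurs. Then

$$r\le s,\qquad r\le s-n+m,\qquad \gamma r<m. \tag{3.2}$$

The first inequality is trivial, and the second holds because only $s-n$ hypotheses are false. If $m=V$, the third follows from $\gamma r\le\gamma R<V$. Otherwise $m=N<V\le n$, so $m$ equals the first or the last term in (2.3). Hence either $m>\gamma s\ge\gamma r$, or $m>\gamma(s-n)/(1-\gamma)$, which rearranges to $m>\gamma(s-n+m)\ge\gamma r$.

Now (3.2) says that $r\le k_m$. By (2.2), the first $m$ false rejections therefore have $p$-values at most $\hat p_{(r)}\le c_r\le b_m$. Each of them scores at least $1/m$, so $Z\ge1$. $\square$

The main result of [8] concerns the constants of Lehmann and Romano [7],

$$\delta_i=\frac{\lfloor\gamma i\rfloor+1}{s+\lfloor\gamma i\rfloor+1-i}, \tag{3.3}$$

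with $D$ computed from

$$\beta_m=\frac{m}{\max\{s+m-\lceil m/\gamma\rceil+1,\ n\}}\quad(1\le m\le\lfloor\gamma s\rfloor),\qquad \beta_{\lfloor\gamma s\rfloor+1}=\frac{\lfloor\gamma s\rfloor+1}{n}. \tag{3.4}$$

**Corollary 3.1 (Romano and Shaikh [8, Theorem 3.4]).** *Assume* (2.1), *let $\delta_i$ be given by* (3.3), *and define $D$ by* (2.5) *and* (3.4). *Then the stepdown procedure with constants $\alpha\delta_i/D$ satisfies $P\{FDP>\gamma\}\le\alpha$.*

*Proof.* We check the hypotheses of Theorem 3.1. The $\delta_i$ are nondecreasing because $1/\delta_i=1+(s-i)/(\lfloor\gamma i\rfloor+1)$. The $\beta_m$ are nondecreasing because $\lceil m/\gamma\rceil-m$ is nondecreasing, so the denominators in (3.4) do not increase. Finally, $\gamma k_m<m$ gives $\lfloor\gamma k_m\rfloor+1\le m$, and so

$$\delta_{k_m}\le\frac{m}{s+m-k_m}=\frac{m}{\max\{m,\ n,\ s+m-\lceil m/\gamma\rceil+1\}}\le\beta_m.\qquad\square$$

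The next example shows what the cap does.

**Example 3.1.** Take $s=100$, $\gamma=0.1$ and $n=55$. Then $N=6$ and $(k_1,\ldots,k_6)=(9,19,29,39,49,51)$. If $FDP>0.1$ and $V\le5$, all $V$ false rejections occur by step $k_V$. If $V\ge6$, the first six occur by step $51$, because only $45$ hypotheses are false, and the later ones can be ignored. For the constants (3.3),

$$(\beta_1,\ldots,\beta_6)=\Big(\frac1{92},\frac2{83},\frac3{74},\frac4{65},\frac5{56},\frac6{55}\Big).$$

This gives $S(55)\approx2.0385$, the value of $D$ reported in [8].

**Remark 3.1.** The proof of Theorem 3.1 uses only that $N$ is a positive integer and that either $N=n$ or $N>\gamma\min\{s,\ s-n+N\}$. It therefore applies unchanged with $N$ replaced by $\min\{n,\ \lfloor\gamma(s-n)/(1-\gamma)\rfloor+1\}$, which is the upper limit of summation in [5, Theorem 3.5].

## 4. Conclusions

We have proved both rescaling theorems of [8], with their original constants, using only (2.1) and Markov's inequality. The argument also accounts for the form of the constants. The sum in (2.5) is the area under a score function. The three terms of $k_m$ are the three inequalities in (3.2). The cap $N$ is a point beyond which false rejections need not be counted.

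The stepdown property is needed only to justify the cap. A *stepup* procedure with constants $c_1\le\cdots\le c_s$ rejects $H_{(1)},\ldots,H_{(R)}$, where $R$ is the largest index with $\hat p_{(R)}\le c_R$, and rejects nothing if there is no such index. Replace $N$ by $n$ throughout. On the event $V>\gamma R$, the inequalities (3.2) hold at once with $m=V$ and $r=R$. All $V$ false rejections then have $p$-values at most $c_R\le b_V$, so again $Z\ge1$, and (3.1) gives (1.1). With $\beta_m=\delta_{k_m}$, this is the stepup bound of Romano and Shaikh [9, Theorem 4.1(i)], in the form given in [5, Theorem 3.6].
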